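\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumitem,stmaryrd}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tuple}[1]{\left\langle #1 \right\rangle}
\newcommand{\tv}[1]{\llbracket #1 \rrbracket}
\newcommand{\holds}[1]{\left\| #1 \right\|}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\CZF}{\mathrm{CZF}}
\newcommand{\IZF}{\mathrm{IZF}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\DCom}{\mathrm{DCom}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Pow}{\mathcal{P}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\val}{val}

\begin{document}

\begin{frontmatter}
  \title{A non-tightness proof for \texorpdfstring{$\CZF$}{CZF}}
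\author{Claude}
\date{Autonomous unpublished manuscript}

  \begin{abstract}
    A theory is tight if no two distinct extensions of it are bi-interpretable. Enayat proved that $\ZF$ is tight, and several weakenings of its axioms are known not to be. In this paper, we weaken the logic instead. We show that constructive set theory $\CZF$ is not tight, although it becomes $\ZF$ once excluded middle is added: it has two mutually inconsistent, bi-interpretable extensions, which can be made to contain any one prescribed theorem of $\IZF$. On the other hand, $\IZF$ with Powell's axiom of double complement is tight, while no single theorem of that system suffices to make $\CZF$ tight. The counterexamples come from a realisability model in which a generic filter is definable but not decidable.
  \end{abstract}
\end{frontmatter}

Visser \cite{visser} showed that two extensions of Peano arithmetic, in its own language, can be bi-interpretable only if they have the same theorems. Theories with this property were named \emph{tight} by Enayat \cite{enayat}. For set theory, tightness is a first-order counterpart of Zermelo's categoricity theorem, closely related to the internal categoricity of V\"a\"an\"anen \cite{vaananen}, and we have
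\begin{theorem}[\cite{enayat}]
  $\ZF$ is tight.
\end{theorem}

It is natural to ask how much of $\ZF$ this needs. Over classical logic, the question has been studied at length (see also \cite{freire-williams,glazer-meadows}), and the familiar subsystems all fail:
\begin{theorem}[\cite{freire-hamkins,enayat-lelyk}]
  Zermelo set theory and $\mathrm{ZFC}$ without powerset are not tight. Neither is any finitely axiomatised subtheory of $\ZF$.
\end{theorem}

These counterexamples say nothing about the intuitionistic subsystems of $\ZF$. Constructive Zermelo--Fraenkel set theory, $\CZF$, consists of extensionality, pairing, union, infinity and the schemes of set induction, $\Delta_0$-separation, strong collection and subset collection (see \cite{aczel-rathjen}). We write $\CZF(\Pow)$ for its extension by powerset, which makes subset collection redundant. Adding full separation to the latter gives $\IZF$. Every classical extension of $\CZF$ contains $\ZF$, so no pair of classical theories can witness a failure of tightness here. Bi-interpretations in intuitionistic logic were studied by Jeon \cite{jeon} for finite set theory, but to our knowledge the question whether $\CZF$ is tight has remained open.

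We use the usual definitions, read in intuitionistic logic. All theories are deductively closed and in the language of set theory. An \emph{interpretation} $I$ is given by parameter-free formulae for a domain, an equality and a membership relation, and the translation $\varphi^I$ commutes with the connectives and relativises the quantifiers. Theories $T$ and $U$ are \emph{bi-interpretable} if each interprets the other, and each proves, for some formula, that it defines an isomorphism between the universe and the structure given by the composite interpretation.

In this paper, we shall answer the question negatively and locate the obstruction in the separation scheme. Powell's axiom of double complement \cite{powell}, $\DCom$, says that
\[x^{\neg\neg} = \{z : \neg\neg\, z \in x\}\]
is a set for every $x$. Jeon and Hanson \cite{jeon-hanson} showed that it is independent of $\IZF$ and holds in the Kripke universe over any linear frame, so $\IZF + \DCom$ lies strictly between $\IZF$ and $\ZF$. We prove the following.
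\begin{itemize}
  \item For any theorem $\chi$ of $\IZF$, the theory $\CZF + \chi$ has two consistent, bi-interpretable extensions that contradict each other (Theorem~\ref{thm:main}).
  \item For any theorem $\chi$ of $\IZF + \DCom$, the theory $\CZF + \chi$ is not tight (Theorem~\ref{thm:dcom-fragments}).
  \item $\IZF + \DCom$ itself is tight (Theorem~\ref{thm:tight}).
\end{itemize}
We do not decide whether $\IZF$ alone is tight.

For the negative results, we build a realisability model in which every set is decidable, but some definable filter on a Boolean algebra is not. We then interpret a larger universe in which that filter is a set, and recover the original universe inside it. The use of a definable Cohen generic over a small model is taken from the classical arguments of \cite{freire-williams,enayat-lelyk}. There it is paid for by a failure of collection. We keep the whole collection scheme by withholding the generic from the realisers, a device that Wang \cite{wang} applies to a generically constructed set of numbers in a model of $\CZF + V = L$.

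\section{The background model}
\label{sec:model}

For a finite set $\Delta$ of formulae, let $\Sep(\Delta)$ consist of the corresponding instances of separation. Let $T_\Delta$ be $\CZF(\Pow) + \Sep(\Delta)$ together with excluded middle for $\Delta_0$-formulae and the following schemes, for arbitrary $\varphi$ and $\psi$:
\begin{align*}
  \text{(AC)}\quad & \forall x \in a\ \exists y\ \varphi(x, y) \rightarrow \exists f\, \bigl(\text{$f$ is a function on $a$} \land \forall x \in a\ \varphi(x, f(x))\bigr), \\
  \text{(IP)}\quad & (\neg\psi \rightarrow \exists y\ \varphi) \rightarrow \exists y\, (\neg\psi \rightarrow \varphi), \quad \text{where $y$ is not free in $\psi$}.
\end{align*}
This is a semi-constructive theory in the sense of Feferman \cite{feferman}. Note that (AC) implies strong collection. By choosing a function into $2$, it also implies that
\begin{equation}
  \label{eq:dec-sep}
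  \forall x \in a\, (\varphi(x) \lor \neg\varphi(x)) \rightarrow \text{$\{x \in a : \varphi(x)\}$ is a set}.
\end{equation}

Working in $\ZF$, we shall model $T_\Delta$ by modified realisability \cite{troelstra}, with definable set functions as realisers in the manner of Tharp \cite{tharp}. Call extensionality, pairing, union, infinity, powerset and $\Sep(\Delta)$ the \emph{basic axioms}. Fix $m \geq 1$ so large that each of their subformulae is classically equivalent both to a $\Sigma_m$-formula and to a $\Pi_m$-formula. Fix also a finite fragment $Z$ of $\ZF + V = L$ which proves the basic axioms, $\Delta_0$-separation, $\Sigma_m$-collection and the usual properties of the well-ordering $<_L$, and whose transitive models are limit levels of $L$.

\begin{lemma}
  \label{lem:small-model}
  There is a model $A = L_\alpha$ of $Z$ with a surjection $\omega \rightarrow A$ that is definable over $A$ without parameters.
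\end{lemma}

\begin{proof}
  By reflection, take some $L_\theta \vDash Z$. Let $\Phi$ be a finite set of formulae, written without $\forall$ and closed under subformulae, that contains $Z$ and the definition of $<_L$. For each $\exists y\, \varphi(y, \vec{x})$ in $\Phi$, let $h_\varphi(\vec{x})$ be the $<_L$-least witness in $L_\theta$, or $\varnothing$ if there is none. The closure of $\{\varnothing\}$ under these functions is $\Phi$-elementary in $L_\theta$, so it collapses to some $A = L_\alpha \vDash Z$.

  The collapse preserves $<_L$ and the formulae in $\Phi$. It therefore sends each $h_\varphi$ to the function defined in the same way over $A$, and so every element of $A$ is the value of a closed term in finitely many definable functions. A term has value $x$ if and only if some finite sequence in $A$ lists the values of its subterms and ends in $x$. Hence evaluation is definable over $A$.
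\end{proof}

Call a partial function on $A$ \emph{computable} if its graph is $\Sigma_m$ over $A$, with parameters allowed. By $\Sigma_m$-collection, the $\Sigma_m$-relations are closed under bounded quantification, and they can be uniformised by taking the $<_L$-least pair of a value and a witness. Uniformising a universal $\Sigma_m$-relation gives a computable partial application $e \cdot x$, where an index $e$ is a pair of a formula number and a parameter. Every computable function has an index, and we have $\lambda$-abstraction and the recursion theorem as usual. Moreover, if $e \cdot x$ is defined for all $x \in a$, then $\{\tuple{x, e \cdot x} : x \in a\}$ belongs to $A$ by $\Sigma_m$-collection, and it is computable from $e$ and $a$.

We build finite types from a base type $o$, putting $A_o = A$, $A_{s \times t} = A_s \times A_t$ and
\[A_{s \rightarrow t} = \{e \in A : \text{$e \cdot x$ is defined and in $A_t$ for all $x \in A_s$}\}.\]
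Each $A_t$ has a default element $0_t$. Atomic formulae, including $\bot$, have type $o$. If $\varphi$ and $\psi$ have types $s$ and $t$, then $\varphi \land \psi$, $\varphi \lor \psi$, $\varphi \rightarrow \psi$, $\forall x\, \varphi$ and $\exists x\, \varphi$ have types $s \times t$, $o \times (s \times t)$, $s \rightarrow t$, $o \rightarrow s$ and $o \times s$ respectively. Bounded quantifiers and negation are abbreviations. A realiser must belong to the type of its formula, and subject to this we define
\begin{align*}
  e \Vdash \varphi \quad                                   & \text{iff} \quad A \vDash \varphi, \quad \text{for atomic $\varphi$},                                \\
  \tuple{d, e} \Vdash \varphi \land \psi \quad             & \text{iff} \quad d \Vdash \varphi \text{ and } e \Vdash \psi,                                        \\
  \tuple{i, \tuple{d, e}} \Vdash \varphi \lor \psi \quad   & \text{iff} \quad (i = 0 \text{ and } d \Vdash \varphi) \text{ or } (i \neq 0 \text{ and } e \Vdash \psi), \\
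  e \Vdash \varphi \rightarrow \psi \quad                  & \text{iff} \quad e \cdot d \Vdash \psi \text{ whenever } d \Vdash \varphi,                           \\
  e \Vdash \forall x\, \varphi(x) \quad                    & \text{iff} \quad e \cdot a \Vdash \varphi(a) \text{ for all } a \in A,                               \\
  \tuple{a, e} \Vdash \exists x\, \varphi(x) \quad         & \text{iff} \quad e \Vdash \varphi(a).
\end{align*}
Intuitionistic predicate logic with equality is sound for these clauses by the standard combinators, and $\bot$ has no realiser.

Say that $\varphi(\vec{x})$ is \emph{self-realising} if its realised instances are all true in $A$, and there is a total computable function $r_\varphi$, with values in the type of $\varphi$, such that $r_\varphi(\vec{a}) \Vdash \varphi(\vec{a})$ whenever $A \vDash \varphi(\vec{a})$.

\begin{lemma}
  \label{lem:self}
  The self-realising formulae are closed under $\land$, $\rightarrow$ and $\forall$. They include every formula all of whose subformulae define $\Delta_m$-relations over $A$, and in particular all $\Delta_0$-formulae and all members of $\Delta$.
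\end{lemma}

\begin{proof}
  Atomic formulae are self-realising. For $\land$, $\rightarrow$ and $\forall$, we take $\tuple{r_\varphi(\vec{a}), r_\psi(\vec{a})}$, $\lambda d.\, r_\psi(\vec{a})$ and $\lambda y.\, r_\varphi(y, \vec{a})$ respectively. If $\varphi$ is $\Delta_m$, then we can compute whether it holds, and so select a disjunct of $\varphi \lor \psi$. If both $\varphi(y, \vec{x})$ and $\exists y\, \varphi(y, \vec{x})$ are $\Delta_m$, then uniformising
  \[\varphi(y, \vec{x}) \lor \bigl(\neg\exists z\, \varphi(z, \vec{x}) \land y = \varnothing\bigr)\]
  gives a total computable function that returns a witness whenever there is one. In each case, it is immediate from the inductive hypotheses that realised instances are true.
\end{proof}

\begin{proposition}
  \label{prop:sound}
  Every theorem of $T_\Delta$ is realised.
\end{proposition}

\begin{proof}
  The basic axioms are true in $A$ and self-realising. So are the instances of $\Delta_0$-separation and $\Delta_0$-excluded middle, since each of their subformulae is either true of all parameters or equivalent to a $\Delta_0$-formula.

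  For (AC), let $e$ be in the type of the premise. Then $e \cdot x \cdot \varnothing = \tuple{y_x, d_x}$ is defined for every $x \in A$, and we can compute $f = \{\tuple{x, y_x} : x \in a\}$ from $e$ and $a$. That $f$ is a function on $a$ is a true $\Delta_0$-statement. If $e$ realises the premise, then $d_x \Vdash \varphi(x, y_x)$ for all $x \in a$, so $\lambda xyz.\, d_x$ realises $\forall x\, \forall y\, (\tuple{x, y} \in f \rightarrow \varphi(x, y))$.

  For (IP), let $s$ be the type of $\neg\psi$. Given $e$ in the type of the premise, compute $e \cdot 0_s = \tuple{y, d}$ and return $\tuple{y, \lambda z.\, d}$. This works because, if $\neg\psi$ has a realiser at all, then $\psi$ has none and so $0_s \Vdash \neg\psi$.

  For set induction, let $\varphi$ have type $t$ and let $e$ be in the type of $\forall x\, (\forall y \in x\ \varphi(y) \rightarrow \varphi(x))$. By the recursion theorem, we compute from $e$ an index $r$ such that $r \cdot x \simeq e \cdot x \cdot k_x$, where $k_x \cdot y \cdot z$ is $r \cdot y$ if $y \in x$ and is $0_t$ otherwise. Since $A$ is well-founded, induction on $x$ shows that $r \cdot x \in A_t$, and that $r \cdot x \Vdash \varphi(x)$ provided $e$ realises the premise.
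\end{proof}

\begin{corollary}
  \label{cor:wlem}
  There is a sentence $\psi$ such that $T_\Delta \nvdash \neg\psi \lor \neg\neg\psi$.
\end{corollary}

\begin{proof}
  The argument above is effective: from a proof in $T_\Delta$ we can compute a closed applicative term, built from parameter-free indices, whose value realises the conclusion. Evaluation of such terms is definable over $A$.

  Suppose that $T_\Delta$ proved every sentence $\neg\psi \lor \neg\neg\psi$. Take the first proof of it and inspect the first component of the resulting realiser. This decides, definably over $A$ and uniformly in $\psi$, whether $\neg\psi$ is realised. If $\psi$ contains neither $\lor$ nor $\exists$, then by Lemma~\ref{lem:self} this is the case exactly when $\psi$ is false in $A$. Every sentence is classically equivalent to one of this form, so we contradict Tarski's theorem on the undefinability of truth.
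\end{proof}

\section{The extension by a filter}
\label{sec:extension}

Fix a finite set $\Gamma$ of formulae, closed under subformulae, and a definition of a set $B$ which $T_\varnothing$ proves to be a complete Boolean algebra. We write $\mathbf{0}$, $\mathbf{1}$, $\bigwedge$ and $\supset$ for its bottom, top, meets and implication. The following is a variant of the Heyting-valued models of \cite{grayson,gambino}, with arbitrary subsets of $B$ serving as truth values.

For $b \in B$, $S, S' \subseteq B$ and $\mathcal{S} \subseteq \Pow(B)$, we define
\begin{align*}
  \textstyle\bigsqcap \mathcal{S} & = \textstyle\left\{\bigwedge \ran f : \text{$f$ is a function on $\mathcal{S}$ with $f(S) \in S$ for all $S \in \mathcal{S}$}\right\}, \\
  b \Rightarrow S                 & = \{b \supset c : c \in S \cup \{\mathbf{0}\}\},                                                                                       \\
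  S \Rightarrow S'                & = \textstyle\bigsqcap \{b \Rightarrow S' : b \in S\}.
\end{align*}
We regard every set $\tau$ as a \emph{name}. In the notation $\tuple{\rho, b} \in \tau$, it is always understood that $b \in B$, and $\dom \tau$ is the set of all such $\rho$. These lie in the transitive closure of $\tau$, so we can use induction and recursion on names. By recursion on $\sigma$, for $\tau$ ranging over a transitive set, we put
\begin{align*}
  \tv{\sigma = \tau} = {}   & \textstyle\bigsqcap_{\tuple{\rho, b} \in \sigma} \Bigl(b \Rightarrow \bigcup_{\tuple{\pi, c} \in \tau} \bigl(\{c\} \sqcap \tv{\rho = \pi}\bigr)\Bigr)               \\
                            & \textstyle{} \sqcap \bigsqcap_{\tuple{\pi, c} \in \tau} \Bigl(c \Rightarrow \bigcup_{\tuple{\rho, b} \in \sigma} \bigl(\{b\} \sqcap \tv{\rho = \pi}\bigr)\Bigr), \\
  \tv{\sigma \in \tau} = {} & \textstyle\bigcup_{\tuple{\pi, c} \in \tau} \bigl(\{c\} \sqcap \tv{\sigma = \pi}\bigr).
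\end{align*}
We extend this to $\Delta_0$-formulae by using $\varnothing$, $\sqcap$, $\cup$ and $\Rightarrow$ for $\bot$, $\land$, $\lor$ and $\rightarrow$, together with
\begin{align*}
  \tv{\forall x \in \tau\ \varphi(x)} & = \textstyle\bigsqcap_{\tuple{\rho, b} \in \tau} \bigl(b \Rightarrow \tv{\varphi(\rho)}\bigr), \\
  \tv{\exists x \in \tau\ \varphi(x)} & = \textstyle\bigcup_{\tuple{\rho, b} \in \tau} \bigl(\{b\} \sqcap \tv{\varphi(\rho)}\bigr).
\end{align*}
For the formulae in $\Gamma$, we treat all quantifiers as unbounded, and let $\tv{\forall x\, \varphi}$ and $\tv{\exists x\, \varphi}$ be $\bigsqcap \mathcal{S}$ and $\bigcup \mathcal{S}$ respectively, where
\[\mathcal{S} = \{S \subseteq B : \exists \sigma\ S = \tv{\varphi(\sigma)}\}.\]
Forming these sets $\mathcal{S}$ takes finitely many instances of separation. Let $\Delta$ be any finite set containing $\Gamma$, the formulae needed for these instances, and the formulae ``$b \in B$'', ``$b = \mathbf{0}$'', ``$d = (b \supset c)$'' and ``$d = \bigwedge S$''. Observe that $\Delta$ has been chosen before any filter is mentioned.

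Now let $G(b)$ be a negated formula whose only free variable is $b$. Throughout this section and the next, $T$ is an extension of $T_\Delta$ that proves
\begin{enumerate}[label=(F\arabic*)]
  \item $G(b) \rightarrow b \in B$, and $\neg G(\mathbf{0})$;
  \item $G(b \supset c) \leftrightarrow (G(b) \rightarrow G(c))$ for all $b, c \in B$;
  \item $G(\bigwedge S) \leftrightarrow \forall b \in S\ G(b)$ for all $S \subseteq B$.
\end{enumerate}
Classically, these say that $G$ is a generic ultrafilter. We write $\holds{S}$ for the statement $\exists b \in S\ G(b)$.

\begin{lemma}[$T$]
  \label{lem:values}
  For all $S, S' \subseteq B$, $b \in B$ and $\mathcal{S} \subseteq \Pow(B)$,
  \begin{align*}
    \textstyle\holds{\bigcup \mathcal{S}} & \leftrightarrow \exists S \in \mathcal{S}\ \holds{S}, & \textstyle\holds{\bigsqcap \mathcal{S}} & \leftrightarrow \forall S \in \mathcal{S}\ \holds{S}, \\
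    \holds{b \Rightarrow S}               & \leftrightarrow (G(b) \rightarrow \holds{S}),         & \holds{S \Rightarrow S'}                & \leftrightarrow (\holds{S} \rightarrow \holds{S'}).
  \end{align*}
\end{lemma}

\begin{proof}
  The first equivalence is trivial, and the second follows from (F3) and (AC). For the third, suppose that $G(b) \rightarrow \holds{S}$. By (IP), there is some $c$ such that $G(b) \rightarrow c \in S \land G(c)$. If $c \in S$, then $G(b \supset c)$ by (F2). If $c \notin S$, then $\neg G(b)$, and so $G(b \supset \mathbf{0})$. Conversely, if $G(b \supset c)$ and $G(b)$ for some $c \in S \cup \{\mathbf{0}\}$, then $G(c)$, and $c \in S$ by (F1). The last equivalence follows from the second and the third.
\end{proof}

Let $I$ be the interpretation whose domain consists of all names, with equality and membership given by
\[\sigma \approx \tau \ \text{ iff } \holds{\tv{\sigma = \tau}}, \qquad \sigma \eps \tau \ \text{ iff } \exists \tuple{\pi, c} \in \tau\, (G(c) \land \sigma \approx \pi).\]
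We call this structure $N$. By Lemma~\ref{lem:values}, $\sigma \approx \tau$ holds if and only if
\begin{equation}
  \label{eq:bisim}
  \begin{gathered}
    \forall \tuple{\rho, b} \in \sigma\, \bigl(G(b) \rightarrow \exists \tuple{\pi, c} \in \tau\, (G(c) \land \rho \approx \pi)\bigr) \quad \text{and} \\
    \forall \tuple{\pi, c} \in \tau\, \bigl(G(c) \rightarrow \exists \tuple{\rho, b} \in \sigma\, (G(b) \land \rho \approx \pi)\bigr).
  \end{gathered}
\end{equation}
Induction on names now shows that $\approx$ is reflexive, symmetric and transitive. It follows that $\eps$ respects $\approx$, and that $\sigma \approx \tau$ exactly when $\sigma$ and $\tau$ have the same $\eps$-members. Thus $N$ satisfies the equality axioms and extensionality. By Lemma~\ref{lem:values} and induction on formulae, we also have
\begin{equation}
  \label{eq:truth}
  \varphi^I(\vec{\tau}) \leftrightarrow \holds{\tv{\varphi(\vec{\tau})}} \quad \text{whenever $\varphi$ is $\Delta_0$ or in $\Gamma$}.
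\end{equation}

Let $\check{x} = \{\tuple{\check{y}, \mathbf{1}} : y \in x\}$. Since $G(\mathbf{1})$ holds by (F3), the $\eps$-members of $\check{x}$ are, up to $\approx$, the names $\check{y}$ for $y \in x$. By induction, $\check{x} \approx \check{y}$ if and only if $x = y$. Hence $x \mapsto \check{x}$ preserves and reflects $\Delta_0$-formulae.

\begin{proposition}[$T$]
  \label{prop:n-model}
  $N$ satisfies $\CZF(\Pow) + \Sep(\Gamma)$.
\end{proposition}

\begin{proof}
  Set induction follows from induction on names. If $\varphi$ is $\Delta_0$ or in $\Gamma$, then by \eqref{eq:truth} and (F3) the name
  \[\{\tuple{\rho, b \wedge c} : \tuple{\rho, b} \in \tau,\ c \in \tv{\varphi(\rho)}\}\]
  has as its members exactly those $\sigma \eps \tau$ that satisfy $\varphi^I(\sigma)$. This gives separation, so for pairing, union and powerset it is enough to find supersets. We can use $\{\tuple{\sigma, \mathbf{1}}, \tuple{\tau, \mathbf{1}}\}$ for pairing and $\{\tuple{\pi, \mathbf{1}} : \pi \in \dom \rho,\ \rho \in \dom \tau\}$ for union. If $\nu$ is a subset of $\tau$ in $N$, then
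  \[\nu \approx \{\tuple{\rho, c} : \rho \in \dom \tau,\ c \in \tv{\rho \in \nu}\},\]
  so $\{\tuple{\sigma, \mathbf{1}} : \sigma \subseteq \dom \tau \times B\}$ contains all subsets of $\tau$. The name $\check{\omega}$ witnesses infinity.

  Finally, suppose that $N \vDash \forall x \in \tau\ \exists y\ \varphi(x, y)$. For each $\tuple{\rho, b} \in \tau$, we have $G(b) \rightarrow \exists \sigma\, \varphi^I(\rho, \sigma)$. By (IP) and (AC), there is a function $f$ such that $G(b) \rightarrow \varphi^I(\rho, f(\rho, b))$ for all these pairs. Then $\{\tuple{f(\rho, b), b} : \tuple{\rho, b} \in \tau\}$ witnesses both halves of strong collection.
\end{proof}

In $N$, the filter has become a set, since $\dot{g} = \{\tuple{\check{b}, b} : b \in B\}$ satisfies $\check{b} \eps \dot{g} \leftrightarrow G(b)$. Writing $\Dec$ for the sentence $\forall x\, \forall y\, (x \in y \lor \neg\, x \in y)$, we therefore have
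\begin{equation}
  \label{eq:dec}
  T \vdash \Dec \qquad \text{and} \qquad T \vdash \Dec^I \rightarrow \forall b \in B\, (G(b) \lor \neg G(b)).
\end{equation}

\section{The recovery of the ground}
\label{sec:ground}

To interpret $T$ back in $N$, we need to recognise the names $\check{x}$ from the inside. Call a set $x$ \emph{omniscient} if, for every $z$,
\[\forall y \in x\, (y \in z \lor \neg\, y \in z) \rightarrow (\exists y \in x\ y \in z) \lor (\forall y \in x\ \neg\, y \in z).\]
Let $K$ be the union of all transitive sets whose members are all omniscient. This is a transitive class, and we let $J$ be the interpretation that relativises quantifiers to $K$.

\begin{lemma}[$T$]
  \label{lem:ground}
  $N \vDash \tau \in K$ if and only if $\tau \approx \check{x}$ for some $x$.
\end{lemma}

\begin{proof}
  We first check that every $\check{x}$ is omniscient in $N$. If membership in $\nu$ is decidable for the members of $\check{x}$, then $\{y \in x : \check{y} \eps \nu\}$ is a set by \eqref{eq:dec-sep}, and it is inhabited or empty by $\Delta_0$-excluded middle. Now if $u$ is a transitive set containing $x$, then $\check{u}$ witnesses that $\check{x}$ lies in $K$.

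  For the converse, we use induction on names. Suppose that $N \vDash \tau \in K$. For $\tuple{\rho, b} \in \tau$, the transitivity of $K$ and the inductive hypothesis give $G(b) \rightarrow \exists w\ \rho \approx \check{w}$. By (IP) and (AC), there is a set $a$ such that every member of $\tau$ is equivalent to $\check{w}$ for some $w \in a$.

  Fix $w \in a$. Equality of sets is decidable in $T$, so for each $\sigma \eps \tau$ it is decidable whether $\sigma \approx \check{w}$. Applying the omniscience of $\tau$ to the singleton of $\check{w}$, we see that $\check{w} \eps \tau$ is decidable. By \eqref{eq:dec-sep}, $x = \{w \in a : \check{w} \eps \tau\}$ is a set, and $\tau \approx \check{x}$.
\end{proof}

\begin{proposition}
  \label{prop:bi}
  $T$ is bi-interpretable with $U = \{\varphi : T \vdash \varphi^I\}$, which is an extension of $\CZF(\Pow) + \Sep(\Gamma)$ and is consistent if $T$ is.
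\end{proposition}

\begin{proof}
  The last two claims follow from Proposition~\ref{prop:n-model} and the fact that $\bot^I$ is $\bot$. By definition, $I$ interprets $U$ in $T$. By Lemma~\ref{lem:ground}, $T$ proves that the relation $\tau \approx \check{x}$ is an isomorphism between the universe and $K$ as computed in $N$. This is the first of the two isomorphisms we need. It also gives $T \vdash \varphi \leftrightarrow (\varphi^J)^I$ for every sentence $\varphi$, so $J$ interprets $T$ in $U$.

  By this isomorphism, the members of $\dot{g}$ are exactly the elements of $N$ that satisfy $b \in K \land G^J(b)$. Thus $U$ proves that $g = \{b \in K : G^J(b)\}$ is a set, and in $U$ we can define by recursion
  \[\val(s) = \{\val(r) : \exists b \in g\ \tuple{r, b} \in s\}.\]
  We claim that $T$ proves $N \vDash \val(\check{\tau}) = \tau$ for all $\tau$. By $\Delta_0$-absoluteness, the members of $\check{\tau}$ that are pairs in $N$ with second component in $\dot{g}$ are exactly the pairs of $\check{\rho}$ and $\check{b}$, where $\tuple{\rho, b} \in \tau$ and $G(b)$. By induction on names, the members of $\val(\check{\tau})$ are therefore the corresponding names $\rho$, up to $\approx$. These are the members of $\tau$, which proves the claim.

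  So, in $N$, the relation ``$s \in K$ and $y = \val(s)$'' holds of $y = \sigma$ and $s = \check{\tau}$ exactly when $\sigma \approx \tau$. By the first isomorphism, $\check{\pi}$ and $\check{\tau}$ are related by $\approx^J$ or $\eps^J$ in $N$ exactly when $\pi$ and $\tau$ are related by $\approx$ or $\eps$. Hence $U$ proves that this relation is an isomorphism between the universe and the structure that $I$ defines inside $K$.
\end{proof}

\section{The two filters}
\label{sec:filters}

It remains to choose $B$ and $G$ so that $T$ and $U$ differ. Our first choice is a Cohen generic over the model $A$ of Section~\ref{sec:model}.

\begin{theorem}
  \label{thm:main}
  For any theorem $\chi$ of $\IZF$, there are consistent, bi-interpretable, recursively enumerable extensions $T$ and $U$ of $\CZF(\Pow) + \chi$ such that $T \vdash \Dec$ and $U \vdash \neg\Dec$. In particular, neither $\CZF$ nor $\CZF(\Pow)$ is tight.
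\end{theorem}

\begin{proof}
  Choose $\Gamma$ such that $\CZF(\Pow) + \Sep(\Gamma) \vdash \chi$. Let $B$ be the algebra of regular open subsets of $2^{<\omega}$, i.e.\ those $b$ for which
  \[s \in b \leftrightarrow \forall t \supseteq s\ \exists u \supseteq t\ u \in b.\]
  Here $\mathbf{0} = \varnothing$, meets are intersections, and $(b \supset c) = \{s : \forall t \supseteq s\, (t \in b \rightarrow t \in c)\}$. Take $\Delta$ as in Section~\ref{sec:extension}, and then $A$ as in Section~\ref{sec:model}.

  Let $e : \omega \rightarrow A$ be the surjection of Lemma~\ref{lem:small-model}. Put $s_0 = \varnothing$. If $e(i)$ is a dense subset of $2^{<\omega}$, let $s_{i + 1}$ be the first extension of $s_i$ in $e(i)$, in some fixed recursive enumeration of $2^{<\omega}$; otherwise let $s_{i + 1} = s_i$. The finite initial segments of this sequence belong to $A$, so
  \[\{b \in B^A : \exists i\ s_i \in b\}\]
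  is definable over $A$ without parameters. Let $G(b)$ be a negated formula, containing neither $\lor$ nor $\exists$, that defines it.

  Clearly (F1) is true in $A$, as are the forward implications in (F2) and (F3). The backward implications hold because the sequence meets the dense sets
  \begin{gather*}
    \{s : s \in (b \supset c), \text{ or $s \in b$ and no extension of $s$ lies in $c$}\}, \\
    \textstyle\{s : s \in \bigwedge S, \text{ or for some $b \in S$ no extension of $s$ lies in $b$}\}.
  \end{gather*}
  Also true in $A$ is
  \begin{enumerate}[label=(F\arabic*),start=4]
    \item $\forall g\ \neg\forall b\, (b \in g \leftrightarrow G(b))$.
  \end{enumerate}
  Indeed, if $g \in A$ were a counterexample, then $\{s : \{t : t \supseteq s\} \notin g\}$ would be a dense set in $A$ that contains no $s_i$.

  Each of (F1)--(F4) can be built from atomic formulae and members of $\Delta$ using $\land$, $\rightarrow$ and $\forall$. So they are realised by Lemma~\ref{lem:self}, and
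  \[T = T_\Delta + \text{(F1)--(F4)}\]
  is consistent by Proposition~\ref{prop:sound}. Let $U$ be given by Proposition~\ref{prop:bi}. In $T$, by \eqref{eq:dec} and \eqref{eq:dec-sep}, $\Dec^I$ implies that $G$ defines a set, contradicting (F4). Hence $U \vdash \neg\Dec$.
\end{proof}

To preserve $\DCom$ as well, we use a four-element algebra instead, at the price of obtaining theories that are merely distinct.

\begin{theorem}
  \label{thm:dcom-fragments}
  For any theorem $\chi$ of $\IZF + \DCom$, the theory $\CZF(\Pow) + \DCom + \chi$ is not tight.
\end{theorem}

\begin{proof}
  Choose $\Gamma$ such that $\CZF(\Pow) + \Sep(\Gamma) + \DCom \vdash \chi$. Let $B = \Pow(2)$, take $\Delta$ as in Section~\ref{sec:extension}, and let $T = T_\Delta$. With $\psi$ given by Corollary~\ref{cor:wlem}, write $t_0$ for $\neg\psi$ and $t_1$ for $\neg\neg\psi$, so that $\neg t_i \leftrightarrow t_{1 - i}$. Let $G(b)$ be
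  \[\neg\neg\bigl(b \subseteq 2 \land (t_0 \rightarrow 0 \in b) \land (t_1 \rightarrow 1 \in b)\bigr).\]
  Then $G(\{i\}) \leftrightarrow t_i$, and under the assumption $t_i$, $G$ is the principal ultrafilter at $i$. Each of (F1)--(F3) is equivalent to its own double negation and follows from $t_0 \lor t_1$, so $T$ proves them. Let $U$ be given by Proposition~\ref{prop:bi}. If $U$ proved $\Dec$, then $T$ would prove $t_0 \lor t_1$ by \eqref{eq:dec}. So $T \neq U$.

  Since $T$ proves $x^{\neg\neg} = x$, we only have to check in $T$ that $N \vDash \DCom$. For $i < 2$, define by recursion
  \begin{align*}
    \sigma_i & = \{\rho_i : \tuple{\rho, b} \in \sigma,\ i \in b\},                                                                                                   \\
    \sigma^* & = \{\tuple{\rho^*, \mathbf{1}} : \tuple{\rho, \mathbf{1}} \in \sigma\} \cup \{\tuple{(\rho_i)^\vee, \{i\}} : i < 2,\ \tuple{\rho, \{i\}} \in \sigma\}, \\
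    D(x, y)  & = \textstyle\Pow\Bigl(\bigl(\bigcup_{u \in x,\, v \in y} D(u, v) \cup \{\check{u} : u \in x \cup y\}\bigr) \times B\Bigr),
  \end{align*}
  where $(\rho_i)^\vee$ is the name $\check{w}$ for $w = \rho_i$. By induction on names and \eqref{eq:bisim}, $t_i$ implies $\sigma \approx (\sigma_i)^\vee$. A second induction then gives $\sigma^* \approx \sigma$ and $\sigma^* \in D(\sigma_0, \sigma_1)$ outright.

  Given $\tau$, let $\nu$ consist of the pairs $\tuple{\pi, \mathbf{1}}$ such that $\pi \in D(x, y)$ for some $x \in \tau_0$ and $y \in \tau_1$, or $\pi = \check{x}$ for some $x \in \tau_0 \cup \tau_1$. Suppose that $\neg\neg\, \sigma \eps \tau$. By $\Delta_0$-excluded middle, $t_i \rightarrow \sigma_i \in \tau_i$ for both $i$, and we can distinguish two cases. If $\sigma_0 \in \tau_0$ and $\sigma_1 \in \tau_1$, then $\sigma \approx \sigma^* \eps \nu$. Otherwise $\sigma_i \notin \tau_i$ for some $i$, so $t_{1 - i}$ holds and $\sigma \approx (\sigma_{1 - i})^\vee \eps \nu$. Thus $\nu$ includes the double complement of $\tau$, which is then a set in $N$ by $\Delta_0$-separation.
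\end{proof}

\section{The case of full separation}
\label{sec:tight}

We now show that the restriction to finitely many instances of separation in Theorem~\ref{thm:dcom-fragments} cannot be dropped. The outline is that of the classical proofs \cite{enayat,vaananen}, which compare the heights of two universes. Intuitionistic ordinals cannot be compared, so we use the following variant of Powell's hierarchy \cite{powell}:
\[C(x) = \Bigl(\bigcup_{y \in x} \Pow(C(y))\Bigr)^{\neg\neg}.\]
Each $C(x)$ is its own double complement and is closed under subsets, and $x \subseteq C(x)$ by set induction.

\begin{lemma}[$\IZF + \DCom$]
  \label{lem:compare}
  If $\neg\, C(z) \in C(x)$, then $C(x) \subseteq C(z)$.
\end{lemma}

\begin{proof}
  Write $P(x, z)$ for this implication. We first show that $\forall y \in x\ P(z, y)$ implies $P(x, z)$. Assume $\neg\, C(z) \in C(x)$ and let $y \in x$. Then $\neg\, C(z) \subseteq C(y)$, so $P(z, y)$ gives $\neg\neg\, C(y) \in C(z)$. Hence $C(y) \in C(z)$ and $\Pow(C(y)) \subseteq C(z)$. Taking the union over $y$ and then the double complement, we get $C(x) \subseteq C(z)$.

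  Now we prove $\forall z\, (P(x, z) \land P(z, x))$ by set induction on $x$. The inductive hypothesis and the previous paragraph give $P(x, z)$ for all $z$. In particular $P(x, y)$ holds for all $y \in z$, so the previous paragraph gives $P(z, x)$ as well.
\end{proof}

For the rest of this section, let $T$ and $U$ be arbitrary bi-interpretable extensions of $\IZF + \DCom$. We work in $T$, write $V$ for the universe, and let $(N, \approx, \eps)$ be the interpreted model of $U$. Let $V^*$ be the model of $T$ interpreted in $N$, and $N^*$ the model of $U$ interpreted in $V^*$. We have a definable isomorphism $F : V \cong V^*$, and an isomorphism $F' : N \cong N^*$ that is definable in $N$.

\begin{lemma}[$T$]
  \label{lem:joint}
  $N$ satisfies separation, collection and set induction for every relation on $N$ that respects $\approx$ and is definable in $V$ with parameters.
\end{lemma}

\begin{proof}
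  It suffices to show that such a relation $X$ is definable in $N$ with parameters. The isomorphism $F$ induces an isomorphism $F_* : N \cong N^*$ that is definable in $V$. So $Y = F_*^{-1}[F'[X]]$ is definable in $V$. The same formula, with its parameters moved by $F$, defines $F_*[Y] = F'[X]$ in $V^*$, and hence $F'[X]$ is definable in $N$. Since $F'$ is definable in $N$, so is $X$.
\end{proof}

Thus $V$ and $N$ play symmetric roles: both satisfy the schemes for all formulae under consideration, and each is a definable image of a subclass of the other.

Call a set $R \subseteq V \times N$ a \emph{bisimulation} if for all $\tuple{x, a} \in R$,
\[\forall y \in x\ \exists b \eps a\ \tuple{y, b} \in R \quad \text{and} \quad \forall b \eps a\ \exists y \in x\ \exists b' \approx b\ \tuple{y, b'} \in R.\]
Write $E(x, a)$ if $\tuple{x, a}$ belongs to some bisimulation. This relation respects $\approx$. By set induction and extensionality, if $E(x, a)$ and $E(x', a')$, then $x = x'$ exactly when $a \approx a'$. Moreover,
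\begin{equation}
  \label{eq:e}
  E(x, a) \leftrightarrow \forall y \in x\ \exists b \eps a\ E(y, b) \land \forall b \eps a\ \exists y \in x\ E(y, b).
\end{equation}
For the backward direction, collect bisimulations for the members of $x$, take their union and add $\tuple{x, a}$. The second clause of the definition holds at this pair by the uniqueness just noted.

So $E$ is an isomorphism between transitive classes $W \subseteq V$ and $W' \subseteq N$, and we call $E$-related elements \emph{copies} of each other. If $x \subseteq W$ and the copies of the members of $x$ all belong to one element of $N$, then $x \in W$ by Lemma~\ref{lem:joint} and \eqref{eq:e}. The same holds with $V$ and $N$ exchanged. In particular, $W$ and $W'$ are closed under subsets.

\begin{lemma}[$T$]
  \label{lem:stable}
  The following hold, and likewise for $W'$ in $N$:
  \begin{enumerate}[label=(\roman*)]
    \item if $\neg\neg\, x \in W$, then $x \in W$;
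    \item if $\neg\, x \in W$ for some $x$, then $W$ is a set.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We prove (i) by set induction. Suppose that $\neg\neg\, x \in W$. Then $x \subseteq W$ by transitivity and the inductive hypothesis. In $N$, apply collection to the set $\{0 : x \in W\}$ to get some $c$ such that $x \in W \rightarrow \exists a \eps c\ E(x, a)$. If $b$ is a copy of a member of $x$, then $x \in W$ implies $b \eps \bigcup c$, and therefore $\neg\neg\, b \eps \bigcup c$. So all these copies belong to the double complement of $\bigcup c$ in $N$, and $x \in W$. The argument for $W'$ is symmetric.

  By \eqref{eq:e}, the isomorphism $E$ commutes with powersets, because $W$ and $W'$ are closed under subsets. It also commutes with double complements, by (i) for both classes. Set induction then shows that if $w$ has a copy $a$, then $C(w)$ has the copy $C(a)$ as computed in $N$.

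  For (ii), suppose that $\neg\, x \in W$ and let $w \in W$. If $C(x) \in C(w)$, then $C(x) \in W$ and hence $x \in W$, as $x \subseteq C(x)$. So $\neg\, C(x) \in C(w)$, and Lemma~\ref{lem:compare} gives $w \subseteq C(w) \subseteq C(x)$. Thus $W \subseteq \Pow(C(x))$ is a set by separation.
\end{proof}

\begin{theorem}
  \label{thm:tight}
  $\IZF + \DCom$ is tight.
\end{theorem}

\begin{proof}
  We continue in $T$. Suppose that $\neg\, x \in W$, so that $W$ is a set by Lemma~\ref{lem:stable}. If also $\neg\, a \in W'$ for some $a \in N$, then $W'$ is a set of $N$. It is a copy of $W$ by \eqref{eq:e}, which gives the contradiction $W \in W$. So every $a \in N$ satisfies $\neg\neg\, a \in W'$, and $W' = N$ by Lemma~\ref{lem:stable}. Composing $E$ with $F^{-1}$, we obtain a definable surjection from a subset of $W$ onto $V$, which is impossible by replacement.

  Hence $\neg\neg\, x \in W$ for every $x$, and $W = V$. By symmetry, $W' = N$. So $E$ is an isomorphism between $V$ and $N$, and $T$ proves every theorem of $U$. Exchanging the two theories, we conclude that $T = U$.
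\end{proof}

Together, Theorems~\ref{thm:dcom-fragments} and~\ref{thm:tight} show that $\IZF + \DCom$ is tight, while none of its subtheories that is finitely axiomatised over $\CZF$ is. The axiom $\DCom$ enters the positive argument through Lemmas~\ref{lem:compare} and~\ref{lem:stable}, and we do not know whether it can be removed.

\end{document}
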